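\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator\add{add}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\End{End}
\DeclareMathOperator\fano{F}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\newcommand\field{\mathbf{k}}
\newcommand\id{\mathrm{id}}
\newcommand\mot{\mathfrak{h}}
\newcommand\CC{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
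\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cY{\mathcal{Y}}
\newcommand\BGm{\mathrm{B}\mathbb{G}_{\mathrm{m}}}

\title{On integral Chow motives of Fano schemes\\ of intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the integral Chow motive of the Fano scheme of $k$-planes on a smooth odd-dimensional intersection of two quadrics into Tate twists of motives of symmetric powers of the associated hyperelliptic curve. This lifts the description of the rational Hodge structure by Belmans et al., and proves their conjectural formula as an isomorphism of Chow motives. Over an arbitrary field, of any characteristic, the decomposition exists if and only if the intersection contains a linear subspace of the largest possible dimension defined over that field. It always exists after inverting~$2$. We also give an integral decomposition in the even-dimensional case.
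\end{abstract}

\section{Introduction}
Let $X=Q_1\cap Q_2$ be a smooth complete intersection of two quadrics in $\PP^{2g+1}$ or $\PP^{2g}$, with $g\geq2$, over an arbitrary field $\field$. In the first (\emph{hyperelliptic}) case the pencil of quadrics determines a double cover $\pi\colon C\to\PP^1$ of genus $g$. In the second (\emph{stacky}) case it determines an \'etale subscheme $\Sigma\subset\PP^1$ of degree $2g+1$. We write $\fano_k(X)$ for the Fano scheme of $k$-planes on $X$, and put
\[
  m=k+1,\qquad r=g-k-1.
\]

Suppose that $\field=\CC$ and $k\leq g-2$. In the hyperelliptic case Belmans, Bose, Frei, Gould, Hotchkiss, Lamarche, Petok, Rodriguez Avila and Shah \cite[Theorem~C]{BBF}, refining work of Chen--Vilonen--Xue \cite{CVX17}, obtained an isomorphism of rational Hodge structures
\begin{equation}\label{eq:hodge}
  \HH^\bullet(\fano_k(X),\QQ)\cong\bigoplus_{i=0}^m\LL^{ri}p_{m-i}\cdot\bigwedge\nolimits^i\HH^1(C,\QQ),
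  \qquad
  p_n=(1-\LL^{2n+2r})\frac{\prod_{\ell=n+1}^{n+2r-1}(1-\LL^\ell)}{\prod_{\ell=1}^{2r}(1-\LL^\ell)}.
\end{equation}
Here multiplication by a polynomial in $\LL$ stands for the corresponding direct sum of Tate twists.\footnote{In the notation of loc.~cit., $a=r+1$, $b=j=g-i$ and $q^2=\LL$. In the arXiv version the sum should start at $j=g-k-1$, and the exponent of $q$ should be read as the distance to the middle degree.} They conjecture that this reflects a decomposition into symmetric powers of $C$, which they formulate in the Grothendieck ring of varieties and also propose as an isomorphism of Chow motives \cite[Conjecture~B]{BBF}. We prove the latter with integer coefficients, and determine exactly over which fields it holds.

\paragraph{Hyperelliptic case}
Writing $[t^n]$ for the coefficient of $t^n$, we set
\begin{equation}\label{eq:M}
  M_{g,k,i}=\LL^{ri}\,[t^{m-i}]\,\frac{1-\LL^{2r+1}t^2}{\prod_{j=0}^{r-1}(1-\LL^jt)(1-\LL^{2r+1-j}t)}.
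\end{equation}
This lies in $\ZZ_{\geq0}[\LL]$, because $\frac{1-at^2}{(1-t)(1-at)}=\frac1{1-t}+\frac{at}{1-at}$. In Appendix~\ref{app} we check that it is the polynomial of the same name in \cite{BBF}. We write $\mot(Y)$ for the Chow motive of $Y$.

\begin{alphatheorem}\label{thm:A}
Let $X\subset\PP^{2g+1}$ be a smooth intersection of two quadrics over a field $\field$. Assume that $X$ contains a $(g-1)$-plane defined over $\field$, which is automatic if $\field$ is separably closed or finite. For all $k=0,\ldots,g-2$ there is an isomorphism
\begin{equation}\label{eq:main}
  \mot(\fano_k(X))\cong\bigoplus_{i=0}^{k+1}M_{g,k,i}\cdot\mot(\Sym^iC)
\end{equation}
of Chow motives over $\field$ with coefficients in $\ZZ$.
\end{alphatheorem}

The assumption is necessary, and it only matters at the prime $2$.

\begin{alphatheorem}\label{thm:B}
Let $X\subset\PP^{2g+1}$ be a smooth intersection of two quadrics over any field $\field$, and let $0\leq k\leq g-2$.
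\begin{enumerate}
\item An isomorphism \eqref{eq:main} exists with coefficients in $\ZZ[1/2]$.
\item If one exists with coefficients in $\ZZ$, or merely in $\ZZ/2\ZZ$, then $X$ contains a $(g-1)$-plane defined over $\field$.
\end{enumerate}
\end{alphatheorem}

\begin{alphacorollary}\label{cor:C}
Let $\field=\CC$ and $0\leq k\leq g-2$. The decomposition \eqref{eq:main} holds for integral Hodge structures and for integral Chow groups. The integral Hodge conjecture holds for $\fano_k(X)$ if and only if it holds for $\Sym^{k+1}C$, and it holds when $X$ is very general.
\end{alphacorollary}

\paragraph{Stacky case}
Let $\Sigma^{[i]}$ be the finite \'etale scheme of $i$-element subsets of $\Sigma$. The following lifts \cite[Theorem~1.1]{CVX20} and \cite[Proposition~E]{BBF}.

\begin{alphatheorem}\label{thm:D}
Let $X\subset\PP^{2g}$ be a smooth intersection of two quadrics over a field $\field$, containing a $(g-1)$-plane defined over $\field$. For all $k=0,\ldots,g-2$ there is an isomorphism of integral Chow motives
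\begin{equation}\label{eq:stacky}
  \mot(\fano_k(X))\cong\bigoplus_{i=0}^{m}\LL^{ri}\binom{2r+m-i}{m-i}_{\LL}\cdot\mot(\Sigma^{[i]}),
\end{equation}
where the binomial coefficient is the Gaussian one.
\end{alphatheorem}

\paragraph{Method}
By specialization it suffices to treat the generic $X$ containing a $(g-1)$-plane. An induction on the rank of quadratic bundles on $\PP^1$ shows that $\mot(\fano_k(X))$ is a summand of some sum of twists of the $\mot(\Sym^iC)$. For the generic curve the correspondences between symmetric powers have a triangular structure. Together with Jacobinski's cancellation theorem, this reduces \eqref{eq:main} to an equality of Hodge numbers, which is all that we use from \eqref{eq:hodge}. The resulting isomorphisms are not explicit. We make no claim about derived categories or the Grothendieck ring.

\paragraph{Known cases and related work}
\begin{itemize}
\item For $k=0$ the rational Chow motive is described in \cite{BT}.
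\item For $k=g-2$ and $\field=\CC$ the Fano scheme is the moduli space of stable rank-two bundles on $C$ with fixed odd determinant \cite{DR}. Here \eqref{eq:main} with rational coefficients is due to Fu--Hoskins--Pepin Lehalleur \cite{FHPL}, after work of del Ba\~no and Lee. Their result covers non-hyperelliptic curves too.
\item For $k\leq1$, Ji--Suzuki \cite{JS} prove the identities of \cite{BBF} in the Grothendieck ring (modulo radicial surjections) over algebraically closed fields of characteristic not $2$. The appendix by Belmans proves that $M_{g,k,i}$ is effective for all $k$. In characteristic zero such an identity formally gives an isomorphism of integral motives only after adding an unspecified summand to both sides.
\item Section~\ref{sec:bundles} uses a version of Ramanan's description of $\fano_k(X)$ by orthogonal bundles \cite{Ram}, and ideas from Kuznetsov's work on hyperbolic equivalence \cite{Kuz}. Computing cycles on a generic fibre by stratifying the universal family into vector bundles is a known method, see \cite{FLV}. The torsor argument for Theorem~\ref{thm:B}(2) is modelled on the rationality criterion for $g=2$ in \cite{HT,BW}.
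\end{itemize}

\section{Preliminaries}
Let $X\subset\PP(V)$ be given by quadratic forms $q_1,q_2$ with polar forms $b_1,b_2$, where $N=\dim V$ is $2g+2$ or $2g+1$. The pencil is a quadratic form $q$ on $\cV=V\otimes\cO_{\PP^1}$ with values in $\cO(1)$. We abbreviate
\[
  F=\fano_k(X),\qquad P=\fano_{g-1}(X),\qquad C_n=\Sym^nC.
\]
Let $B$ be the scheme of pairs $(q_1,q_2)$ with smooth intersection of codimension two, and $B_W\subset B$ the subscheme of pairs vanishing on a fixed coordinate subspace $W$ of dimension $g$. Both are open in affine spaces over $\ZZ$.

\subsection{Fano schemes and curves in arbitrary characteristic}\label{sec:curves}
The facts in this subsection are classical in characteristic not $2$. We give arguments which also cover characteristic $2$.

\begin{lemma}\label{lem:smooth}
For every $k$, the scheme $\fano_k(X)$ is smooth of the expected dimension $m(N-2m-1)$ at each of its points. For $k\leq g-1$ the universal Fano scheme is smooth, projective and surjective over $B$.
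\end{lemma}

\begin{proof}
Let $\field$ be algebraically closed. At $U\in\fano_k(X)$ the differential of the equations is a map $\Hom(U,V/U)\to(\Sym^2U^\vee)^{\oplus2}$. A functional killing its image is a pair of symmetric maps $s_1,s_2\colon U^\vee\to U$ with $b_1(s_1\xi,-)+b_2(s_2\xi,-)=0$ for all $\xi$. As $X$ is smooth, $b_1(u,-)$ and $b_2(u,-)$ are independent for $0\neq u\in U$. So $s_1\xi$ and $s_2\xi$ are independent or both zero. Every member of the pencil spanned by $s_1,s_2$ is therefore nondegenerate on $U^\vee/(\ker s_1\cap\ker s_2)$, which forces this space to be zero. Thus the differential is onto. Surjectivity over $B$ follows from properness and from characteristic zero \cite{Reid}.
\end{proof}

We define $C$ as the spectrum of the centre of the even Clifford algebra of $q$, and $\Sigma$ as the zero scheme of the half-discriminant. Suppose that $\PP(W)\subset X$ is a $(g-1)$-plane. Smoothness of $X$ makes $\cV\to W^\vee\otimes\cO(1)$ surjective. So $q$ is locally the orthogonal sum of a hyperbolic form and a form on
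\[
  E_W=W^\perp/W,
\]
a bundle of rank $N-2g$ and degree $-g$. The total space of the pencil is the blowup of $\PP(V)$ in $X$, which is smooth. Hence the zero scheme of the reduced form in $\PP(E_W)$ is a smooth divisor, and so finite over $\PP^1$. It equals $C$, resp.~$\Sigma$. Indeed, these are unchanged by splitting off hyperbolic planes, and the zero scheme of a nowhere zero binary form is the spectrum of its even Clifford algebra. By Lemma~\ref{lem:smooth} this description applies after a smooth cover of $B$. So the $C_n$ and the $\Sigma^{[i]}$ form smooth projective families over $B$.

\begin{lemma}\label{lem:wang}
In the hyperelliptic case, $P$ is a torsor under $J=\Pic^0_C$ and $2[P]=[\Pic^1_C]$ in $\HH^1(\field,J)$. In particular $4[P]=0$.
\end{lemma}

\begin{proof}
In characteristic not $2$ this is \cite[Theorem~1.1]{Wang}. As $B$ is regular, each of its points is reached from the generic point by a chain of discrete valuation rings. Over such a ring $P$ is \'etale locally an abelian scheme \cite[Theorem~6.14]{GIT}. By the N\'eron mapping property, the action $J\times P\to P$, the difference $P\times P\to J$ and the sum $P\times P\to\Pic^1_C$ extend to the special fibre. Finally, $\Pic^2_C$ has the point $\pi^*\cO(1)$.
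\end{proof}

So $P$ has a rational point over a finite field, by Lang's theorem. It has one over a separably closed field by Lemma~\ref{lem:smooth}.

\subsection{Chow motives and cancellation}
Our motives are covariant, so that $\Hom(\mot(Y)(a),\mot(Y')(b))=\CH_{\dim Y+a-b}(Y\times Y')$ and $\LL^j\cdot M=M(j)$. Coefficients are integral unless stated otherwise. We write $\add(\ldots)$ for the category of direct summands of finite direct sums of the listed objects.

Specialization of cycles in smooth projective families over a discrete valuation ring respects composition of correspondences \cite[\S20.3]{Ful}. Using chains of such rings, it suffices to prove Theorems~\ref{thm:A} and~\ref{thm:D} at the generic point of $B_W$, and Theorem~\ref{thm:B}(1) at the generic point of $B$. These points have characteristic zero.

We use the following case of Jacobinski's cancellation theorem \cite[\S4]{Jac}. Let $M,M',M''$ be lattices over a $\ZZ$-order in a product of matrix algebras over $\QQ$, so that the Eichler condition holds. If $M''\in\add(M')$ and $M\oplus M''\cong M'\oplus M''$, then $M\cong M'$.

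\begin{lemma}\label{lem:cancel}
Let $T_1,\ldots,T_s$ be objects of an idempotent complete additive category, and put $\cA_i=\add(T_1,\ldots,T_i)$. Let $H$ be an additive functor from $\cA_s$ to free abelian groups of finite rank, and let $H_1,\ldots,H_s$ be subfunctors of $H\otimes\CC$. Assume that for all $i$:
\begin{itemize}
\item[(a)] every endomorphism of $T_i$ is the sum of an integer and a morphism factoring through $\cA_{i-1}$;
\item[(b)] $H_i(T_i)\neq0$, and $H_i(T_j)=0$ for $j<i$.
\end{itemize}
Then the following hold for $M,M'\in\cA_s$.
\begin{enumerate}
\item Every endomorphism of $M$ killed by $H$ is nilpotent.
\item If $\dim H_i(M)=\dim H_i(M')$ for all $i$, and $\add(M')=\cA_t$ for some $t$, then $M\cong M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\bigoplus T_i$ and $R=\End(T)$, with idempotents $e_i$ and ideals $J_i=R(e_1+\dots+e_i)R$. The integer in (a) is the scalar by which the endomorphism acts on $H_i(T_i)$. It defines a ring homomorphism $\chi_i\colon e_iRe_i\to\ZZ$ with kernel $e_iJ_{i-1}e_i$.

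The image of $R$ in $\End H(T)$ spans a finite-dimensional $\QQ$-algebra. Let $\overline R=R/I$ be the image of $R$ in the largest semisimple quotient of this algebra. It is a $\ZZ$-order. Elements of $I$ act nilpotently on $H(T)$, so $\chi_i$ kills $e_iIe_i$, that is, $e_iIe_i\subset J_{i-1}$. Hence $I^a\subset J_i$ implies
\[
  I^{2a+1}\subset J_iIJ_i\subset J_{i-1}.
\]
As $J_s=R$ and $J_0=0$, the ideal $I$ is nilpotent. This proves (1), since $M$ is a summand of a power of $T$.

Let $L$ be a simple $\overline R_\QQ$-module, and take $i$ minimal with $e_iL\neq0$. The simple $e_i\overline R_\QQ e_i$-module $e_iL$ is acted on through $\chi_i$, so it has dimension one. The division algebra $\End(L)$ acts on it, and is therefore $\QQ$. Thus $\overline R_\QQ$ is a product of matrix algebras over $\QQ$.

Next we claim that each $M\in\cA_i$ satisfies
\begin{equation}\label{eq:stable}
  M\oplus A'\cong T_i^{\oplus c}\oplus A\qquad\text{for some $c\geq0$ and $A,A'\in\cA_{i-1}$.}
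\end{equation}
Modulo morphisms factoring through $\cA_{i-1}$, the object $T_i$ has endomorphism ring $\ZZ$ and $M$ is a retract of a power of it. So there are $f\colon M\to T_i^{\oplus c}$ and $f'$ which are mutually inverse in this quotient category. Write $\id-f'f=vu$ with $u\colon M\to A$ and $A\in\cA_{i-1}$. Then $(f,u)$ is split injective. Its complement $A'$ vanishes in the quotient category, so it lies in $\cA_{i-1}$. This proves the claim.

Now take $M,M'$ as in (2). If $H_i(M)=0$ then $c=0$ in \eqref{eq:stable}. Descending induction gives $M\in\cA_t$, so we may assume $s=t$. By \eqref{eq:stable} the $T_i$ generate the Grothendieck group of $(\cA_s,\oplus)$, and by (b) the functions $\dim H_i$ separate its elements. So $M\oplus M''\cong M'\oplus M''$ for some $M''\in\cA_s=\add(M')$. The functor $\Hom(T,-)$ identifies $\cA_s$ with the finitely generated projective $R$-modules. By Jacobinski's theorem the modules of $M$ and $M'$ are isomorphic modulo $I$. As $I$ is nilpotent, they are isomorphic.
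\end{proof}

\subsection{Quadratic bundles on the projective line}\label{sec:bundles}
In this subsection $\field$ has characteristic zero and $X$ contains a $(g-1)$-plane over $\field$. Our goal is the following statement, for both parities of $N$.

\begin{proposition}\label{prop:generation}
The motive $\mot(F)$ lies in $\add(\mot(P)(j):j\in\ZZ)$.
\end{proposition}

\paragraph{Marked bundles}
Let $\Sigma\subset\PP^1$ be the discriminant, which is reduced of degree $N$ \cite[Proposition~2.1]{Reid}. A \emph{quadratic bundle} over a $\field$-scheme $S$ is a vector bundle $E$ on $\PP^1_S$ with a symmetric form $b\colon E\otimes E\to\cO(1)$, generically nondegenerate on every fibre of $p\colon\PP^1_S\to S$. We view $E$ as a subsheaf of $E^\sharp=E^\vee(1)$. If the ideal of $\Sigma_S$ kills $E^\sharp/E$, then $b$ extends to a form on $E^\sharp$ with values in $\cO(1)(\Sigma)$. It induces a nondegenerate form on $E^\sharp/E$ with values in $\cO(1)(\Sigma)/\cO(1)$.

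This applies to $\cD=\cV^\sharp/\cV$, which is a line bundle on $\Sigma$. A \emph{marking} of $E$ is an isomorphism $E^\sharp/E\cong\cD_S$ preserving these forms. Let $\cB_n$ be the stack of marked quadratic bundles of rank $n\equiv N\pmod 2$. Such bundles have degree $(n-N)/2$. The form and the map $E^\sharp\to\cD_S$ are linear data subject to open and closed conditions. So $\cB_n$ is quasi-affine of finite type over the stack of vector bundles on $\PP^1$, and its quasicompact open substacks are quotient stacks of finite type.

Let $L$ be an isotropic subbundle of a marked bundle $E$. Then $E\to L^\vee(1)$ is surjective. Otherwise, on some geometric fibre, there is a local section $e$ of $L$ such that $e/z$ generates $E^\sharp/E$, where $z$ is a local equation of $\Sigma$. As $e/z$ is isotropic, this contradicts nondegeneracy on $\cD$. It follows that $E$ is locally the orthogonal sum of the hyperbolic bundle $L\oplus L^\vee(1)$ and $L^\perp/L$. Markings of $E$ and of $L^\perp/L$ therefore correspond canonically. In particular every $U\in F$ gives a marked bundle $E_U=U^\perp/U$ of rank $N-2m$.

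The proof of the next lemma imitates the gluing of lattices along discriminant forms.

\begin{lemma}\label{lem:moduli}
\leavevmode
\begin{enumerate}
\item For $k\leq g-1$, the map $U\mapsto E_U$ identifies $\fano_k(X)$ with the open substack of $\cB_{N-2m}$ where $\HH^0(E(-1))=0$.
\item We have $\cB_{N-2g}\cong P$.
\item If $n\geq3$ and $\field'/\field$ is a field extension, every $E\in\cB_n(\field')$ has a nonzero isotropic rational section.
\end{enumerate}
\end{lemma}

\begin{proof}
For $E\in\cB_n(S)$ put $\widehat E=E^\sharp\times_{\cD_S}\cV_S^\sharp$. It is an extension of $E^\sharp$ by $\cV_S$, and also of $\cV_S^\sharp$ by $E$. The difference of the two forms takes values in $\cO(1)$ on $\widehat E$. It is generically nondegenerate and $\deg\widehat E=(N+n)/2$ is half the rank, so $\widehat E\cong\widehat E^\vee(1)$.

(3) Over $\field'$, the summands of positive degree of $\widehat E$ span an isotropic subbundle, which has half the rank by self-duality. So $E$ and $\cV$ are Witt equivalent over $\field'(\PP^1)$. The anisotropic part of $\cV$ has rank at most $N-2g\leq2$, hence $E$ is isotropic.

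(1) The vanishing holds for $E_U\subset(V/U)\otimes\cO$. Conversely, suppose that it holds on all fibres of $E\in\cB_{N-2m}(S)$. On each fibre the summands of $E^\sharp$ have positive degree, so those of $\widehat E$ have nonnegative degree. By self-duality the splitting type of $\widehat E$ is $(\cO\oplus\cO(1))^{\oplus N-m}$. Thus
\[
  \Lambda=p^*p_*(\widehat E(-1))\otimes\cO(1)
\]
is a Lagrangian subbundle of $\widehat E$, compatible with base change. The map $p_*(\widehat E(-1))\to V_S^\vee$ is fibrewise injective, because $\HH^0(E(-1))=0$. So the projection to $\cV_S^\sharp$ identifies $\Lambda$ with $(V_S/U)^\vee\otimes\cO(1)$ for a subbundle $U\subset V_S$ of rank $m$.

The sections $(0,u)$ with $u\in U$ are orthogonal to $\Lambda$, hence lie in $\Lambda$. So $U$ is isotropic. The other projection induces a map $E_U^\sharp=\Lambda/U\to E^\sharp$, compatible with the forms and with the maps to $\cD_S$. It is injective on each fibre of $p$, and the bundles have the same rank and degree. So it is an isomorphism. Finally, the graph of any marked isomorphism $E_{U'}\cong E$ is a copy of $(V_S/U')^\vee\otimes\cO(1)$ in $\widehat E$, which must be $\Lambda$. Hence $U$ and the isomorphism are unique.

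(2) A nonzero map $\cO(1)\to E$ has isotropic image. Reduction along its saturation would give a marked bundle of rank $N-2g-2\leq0$, which is impossible as $\cD\neq0$. Now apply (1).
\end{proof}

\paragraph{Generation of Chow groups}
We use integral Chow groups of quotient stacks of finite type \cite{EG,Kre}. The following is a variant of the Chow--K\"unneth generation property of \cite{BS}.

\begin{definition}
Such a stack $\cY$ is \emph{$P$-generated} if, for every smooth projective variety $T$, the group $\CH_\bullet(\cY\times T)$ is generated by the images of $\CH_\bullet(\cY\times P)$ under correspondences from $P$ to $T$.
\end{definition}

The variety $P$ is $P$-generated, since every cycle on $P\times T$ is the image of the diagonal.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item If $\cY$ is $P$-generated, then so are its open substacks, $\cY\times\PP^c$, $\cY\times\BGm$, and $[\mathcal{E}^1/\mathcal{E}^0]$ for every map $\mathcal{E}^0\to\mathcal{E}^1$ of vector bundles on $\cY$.
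\item If a closed substack of $\cY$ and its complement are $P$-generated, then so is $\cY$.
\item Let $\cY_\alpha\to\cY$ be projective morphisms such that every field-valued point of $\cY$ lifts to some $\cY_\alpha$ over the same field. If all $\cY_\alpha$ are $P$-generated, then so is $\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Correspondences from $P$ to $T$ commute with flat pullback, projective pushforward and Chern classes on the first factor. So (1) and (2) follow from the localization sequence, the projective bundle formula and homotopy invariance for vector bundle stacks \cite[\S4.3]{Kre}. For (3), replace $\cY$ by an open subspace of a vector bundle over it, as in \cite{EG}. Every subvariety of $\cY\times T$ is then the birational image of a subvariety of some $\cY_\alpha\times T$, so the pushforwards are jointly surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generation}]
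We show by induction on $n$ that every quasicompact open substack $\cY\subset\cB_n$ is $P$-generated. For $n\leq2$ this is Lemma~\ref{lem:moduli}(2). Let $n\geq3$. For $d\in\ZZ$ let $\cM_d\to\cY$ parametrize the lines in $\HH^0(E(d))$ spanned by a section $s$ with $b(s,s)=0$. It is closed in $\operatorname{Proj}\Sym\mathrm{R}^1p_*(E^\vee(-d-2))$, hence projective over $\cY$. By Lemmas~\ref{lem:moduli}(3) and~\ref{lem:closure}(3) it suffices to treat the $\cM_d$.

Let $\cM_d^\circ$ be the open substack where $s$ vanishes nowhere. Multiplication by binary forms of degree $c$ is a projective morphism $\PP^c\times\cM_{d-c}\to\cM_d$. Its image $Z_c$ is the locus where $s$ has at least $c$ zeros, which is empty for large $c$. The preimage of $Z_c\setminus Z_{c+1}$ is $\PP^c\times\cM_{d-c}^\circ$, and all field-valued points lift to it. By Lemma~\ref{lem:closure} it suffices to treat the $\cM_d^\circ$.

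Now $\cM_d^\circ$ is a quasicompact open substack of the stack of pairs $(E,L)$, with $E\in\cB_n$ and $L\subset E$ an isotropic line subbundle of degree $-d$. Consider the morphism
\[
  (E,L)\longmapsto(E',L)\in\cB_{n-2}\times\BGm,\qquad E'=L^\perp/L.
\]
Locally on $\PP^1_S$, every object in the fibre over $(E',L)$ is isomorphic to $(L\oplus L^\vee(1))\perp E'$. In a local hyperbolic basis $e,f$ with $e\in L$, the isometries inducing the identity on $L$ and on $E'$ are exactly
\[
  e\mapsto e,\qquad y\mapsto y-b(x,y)e\quad(y\in E'),\qquad f\mapsto f+x-\tfrac12b(x,x)e,
\]
for $x\in E'$. They form the additive group of the vector bundle $\mathcal{G}=E'\otimes L(-1)$. So the fibre is the stack of $\mathcal{G}$-torsors on $\PP^1_S$. Over a quasicompact open substack of $\cB_{n-2}\times\BGm$, this is $[\mathcal{E}^1/\mathcal{E}^0]$ with $\mathcal{E}^0=p_*\mathcal{G}(a\infty)$ and $\mathcal{E}^1=p_*(\mathcal{G}(a\infty)/\mathcal{G})$ for $a\gg0$. Lemma~\ref{lem:closure}(1) completes the induction.

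By Lemma~\ref{lem:moduli}(1), $F$ is $P$-generated. Taking $T=F$, the diagonal of $F$ is a finite sum of compositions of correspondences through $P$, as required.
\end{proof}

\section{Decomposing the motive in the hyperelliptic case}
Until Section~\ref{sec:fields}, $X$ denotes the generic member of $B_W$, over the function field $K$ of $B_W$. We fix an embedding $K\subset\CC$.

\subsection{Correspondences on symmetric powers}\label{sec:sym}
Write $V=W\oplus V'$. Let $K_0\subset K$ be generated by the coefficients of the $b_i$ on $W\times V'$. Then $K=K_0(A)$, where $A$ is the $K_0$-vector space of pairs of quadratic forms on $V'$. The bundle $G=E_W^\vee$ is defined over $K_0$. It is globally generated, of degree $g$, with $\HH^0(G)=V'^\vee$. Hence the restriction map
\begin{equation}\label{eq:onto}
  A\to\HH^0(\PP^1,(\Sym^2G)(1))
\end{equation}
is surjective.

Let $\xi$ be the relative hyperplane class and $f$ the fibre class on the ruled surface $\PP(E_W)$. By \eqref{eq:onto}, $C$ is generic in the complete linear system of $\mathcal{N}=\cO(2\xi+f)$. As $\xi^2=g$, we have $\deg\xi|_C=2g+1$ and $\deg\mathcal{N}|_C=4g+4$. The first equality shows that $C$ has a zero-cycle $z$ of degree one. The second, with $\HH^1(\PP(E_W),\cO)=0$ and Riemann--Roch, shows that over any extension of $K$
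\begin{equation}\label{eq:independent}
  \text{an effective divisor of degree at most $2g$ on $C$ imposes independent conditions on $A$.}
\end{equation}

The next lemma goes back to Collino \cite{Col}. It holds for any curve with a zero-cycle of degree one.

\begin{lemma}\label{lem:collino}
Both $\mot(C_{n-1})$ and $\mot(C_{n-1})(1)$ are direct summands of $\mot(C_n)$.
\end{lemma}

\begin{proof}
Let $\sigma\colon\mot(C_{j-1})\to\mot(C_j)$ be addition of $z$. Let $\tau_a\colon\mot(C_j)\to\mot(C_{j-a})$ send a divisor to the sum of its subdivisors of degree $j-a$, with $\tau_a=0$ for $a>j$. Sorting the subdivisors of $x+D$ according to whether they contain $x$ gives $\tau_a\sigma=\sigma\tau_a+\tau_{a-1}$. So $\sum_{a\geq0}(-1)^a\sigma^a\tau_{a+1}$ is a left inverse of $\sigma$. The second summand is obtained by duality.
\end{proof}

\begin{proposition}\label{prop:triangular}
For $n\leq g$, the group $\End(\mot(C_n))$ is generated by the identity and by morphisms factoring through the $\mot(C_l)(e)$ with $l<n$ and $0\leq e\leq n-l$.
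\end{proposition}

\begin{proof}
We stratify $C_n\times C_n$ and use the localization sequence. Call an effective divisor \emph{semi-reduced} if it contains no geometric fibre of $\pi$, or equivalently if $\pi$ embeds it in $\PP^1$.

Every other divisor of degree $n$, over any field, is uniquely the sum of a semi-reduced divisor and the pullback of a divisor of degree $c\geq1$ on $\PP^1$. So cycles supported where one of the two divisors is not semi-reduced are sums of pushforwards along the maps $\PP^c\times C_{n-2c}\to C_n$ in that factor. As endomorphisms, these factor through $\mot(\PP^c\times C_{n-2c})$ or $\mot(\PP^c\times C_{n-2c})(c)$. They are thus of the required form.

We stratify the remaining pairs $(D_1,D_2)$ by $l=\deg(D_1\cap D_2)$. Let
\[
  Y_l=\{(D_0,D_1,D_2)\in C_l\times C_n\times C_n: D_0\leq D_1,\ D_0\leq D_2\}\cong C_l\times C_{n-l}\times C_{n-l}.
\]
Let $Y_l^\circ$ be the open subset where $D_1,D_2$ are semi-reduced and $D_0=D_1\cap D_2$. Its map to the $l$th stratum is proper, and bijective on field-valued points. We claim that $\CH^\bullet(Y_l^\circ)$ is spanned by restrictions of products $\alpha_0\alpha_1\alpha_2$ of classes pulled back from the three factors $C_l,C_n,C_n$.

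The claim implies the proposition. Indeed, such a product on $Y_l$ has dimension $n$ when its codimension is $n-l$. For $l=n$ it gives a multiple of the diagonal. For $l<n$ its pushforward is the composition of the correspondences $\alpha_1\cdot[D_0\leq D_1]$ and $\alpha_0\alpha_2\cdot[D_0\leq D_2]$. So it factors through $\mot(C_l)(e)$, where $e=\operatorname{codim}\alpha_1\leq n-l$.

To prove the claim, let $\mathcal{Q}$ be the $K_0$-scheme of subsheaves $G_0\subset G$ of colength $l$ together with subsheaves $G_1,G_2\subset G_0$ of colength $n-l$. It is a tower of three smooth projective relative Quot schemes. Its Chow ring is generated by the Chern classes of
\begin{equation}\label{eq:taut}
  \mathrm{R}p_*G_i^\vee\quad\text{and}\quad\mathrm{R}p_*(G_i^\vee(-1)),\qquad i=0,1,2.
\end{equation}
This follows by the argument of Ellingsrud--Str\o mme \cite{ES}. At each step of the tower, with universal kernel $\mathcal{K}$ and quotient $\mathcal{T}$, the relative diagonal is the zero scheme of a regular section of the bundle $p_*(\mathcal{K}^\vee\boxtimes\mathcal{T})$. By the projective bundle formula in K-theory, this bundle has class
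\[
  \mathrm{R}p_*\mathcal{K}^\vee\boxtimes p_*\mathcal{T}-\mathrm{R}p_*(\mathcal{K}^\vee(-1))\boxtimes p_*(\mathcal{T}(-1)).
\]
So the class of the diagonal is an integral polynomial in the Chern classes of these four terms. Letting it act as the identity shows that the Chern classes of the two left-hand terms generate the Chow ring over that of the base.

A locally cyclic torsion quotient $G/G_i$ is the same as a finite subscheme $D_i\subset\PP(E_W)$ which embeds in $\PP^1$, via $D_i=\operatorname{Proj}\Sym(G/G_i)$. Consider the open subset of $\mathcal{Q}$ where $G/G_1$ and $G/G_2$ are locally cyclic and $G_0=G_1+G_2$. There $D_0=D_1\cap D_2$, so $D_1\cup D_2$ is a flat family of length $2n-l$. Let $\mathcal{Q}^\circ$ be the smaller open subset where it imposes independent conditions on $A$. The elements of $A$ vanishing on $D_1\cup D_2$ form a vector bundle $\mathcal{E}\to\mathcal{Q}^\circ$. By \eqref{eq:independent}, the generic fibre of $\mathcal{E}\to A$ is $Y_l^\circ$. Hence the pullbacks
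\[
  \CH^\bullet(\mathcal{Q})\to\CH^\bullet(\mathcal{Q}^\circ)\to\CH^\bullet(\mathcal{E})\to\CH^\bullet(Y_l^\circ)
\]
are surjective. On $Y_l^\circ$ we have $G_i=\pi_*\cO_C(\xi-D_i)$, and this bundle is defined for all $D_i$ in the relevant symmetric power. So the generators \eqref{eq:taut} come from the three factors, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $M'$ be a finite direct sum of motives $\mot(C_i)(j)$ with $i\leq g$, and let $M$ be a direct summand of another such sum. Then homologically trivial endomorphisms of $M$ are nilpotent. If $M$ and $M'$ have the same Hodge numbers, then $M\cong M'$.
\end{proposition}

\begin{proof}
For an interval $\lambda=[a,b]\subset\ZZ$ with $b-a\leq g$ put $T_\lambda=\mot(C_{b-a})(a)$. Let $H$ be singular homology modulo torsion, and let $H_\lambda$ be the component dual to $\HH^{b,a}$. Then $H_\lambda(T_\lambda)$ has dimension $\binom g{b-a}\neq0$, and $H_\lambda(T_\mu)=0$ unless $\lambda\subset\mu$. By Proposition~\ref{prop:triangular}, $\End(T_\lambda)$ is generated by the identity and by morphisms through the $T_\mu$ with $\mu\subsetneq\lambda$.

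Choose a finite set of intervals, closed under taking subintervals, such that $M$ and $M'$ are built from the corresponding $T_\lambda$. Enumerate it compatibly with inclusion, starting with all subintervals of the intervals occurring in $M'$. By Lemma~\ref{lem:collino}, this initial segment generates $\add(M')$. So Lemma~\ref{lem:cancel} applies.
\end{proof}

\subsection{The motive of the Fano scheme}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
By specialization we may work over $K$. Since $P$ has a rational point and $C$ has a zero-cycle of degree one, $P\cong J\cong\Pic^g_C$. The morphism $C_g\to\Pic^g_C$ is birational, so $\mot(P)$ is a summand of $\mot(C_g)$. By Propositions~\ref{prop:generation} and~\ref{prop:rigid}, it remains to compare Hodge numbers.

Let $e=\sum\mathrm{h}^{a,b}x^ay^b$ be the Hodge polynomial, and put $\LL=xy$. Macdonald's formula \cite{Mac} reads
\[
  \sum_{i\geq0}e(C_i)t^i=\frac{(1+xt)^g(1+yt)^g}{(1-t)(1-\LL t)}.
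\]
Substituting $\LL^rt$ for $t$ and using \eqref{eq:M}, the right-hand side of \eqref{eq:main} has Hodge polynomial
\begin{equation}\label{eq:series}
  [t^m]\ (1+x\LL^rt)^g(1+y\LL^rt)^g\,\frac{1-\LL^{2r+1}t^2}{\prod_{j=0}^{2r+1}(1-\LL^jt)}.
\end{equation}
Put $h_n=\binom{n+2r+1}{2r+1}_\LL$, with $h_n=0$ for $n<0$. By the $q$-binomial theorem, the coefficient of $t^n$ in the fraction is $h_n-\LL^{2r+1}h_{n-2}$. This equals $p_n$, because
\[
  (1-\LL^{n+2r})(1-\LL^{n+2r+1})-\LL^{2r+1}(1-\LL^{n-1})(1-\LL^n)=(1-\LL^{2r+1})(1-\LL^{2n+2r}).
\]
So \eqref{eq:series} equals $e(F)$ by \eqref{eq:hodge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The first statement follows from Theorem~\ref{thm:A} by functoriality. The integral Hodge conjecture is stable under direct sums, summands and twists of motives. So the equivalence follows from $M_{g,k,m}=\LL^{rm}$ and Lemma~\ref{lem:collino}. By Proposition~\ref{prop:generation}, the last statement reduces to the Jacobian of a very general hyperelliptic curve. The monodromy of these curves is Zariski dense in $\mathrm{Sp}_{2g}$ \cite{AC}. Hence the integral Hodge classes on $J$ are spanned by the indivisible classes $\theta^i/i!$, which are algebraic by Poincar\'e's formula.
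\end{proof}

\subsection{Intersections without a maximal linear subspace}\label{sec:fields}
\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
We may take $X$ to be the generic member of $B$, over its function field $K_1$. Put $K_2=K_1(P)$. The universal $P$ is a Zariski locally trivial fibration over the Grassmannian, with fibre $B_W$. So $K_2$ is purely transcendental over $K$, and $X_{K_2}$ is the base change of the generic member of $B_W$. Such an extension does not change Chow groups. Over $K_2$ we therefore have mutually inverse maps $\varphi,\psi$ between the two sides of \eqref{eq:main}, and homologically trivial endomorphisms of either side are nilpotent by Proposition~\ref{prop:rigid}.

As $4[P]=0$, the variety $P$ contains a $J[4]$-torsor $Z$, which is \'etale of degree $4^{2g}$. Extend $\varphi$ and $\psi$ to families of cycles parametrized by $P$, restrict to $Z$, push forward to $K_1$, and divide by $4^{2g}$. Since $P$ is geometrically connected, the resulting maps $\varphi_1,\psi_1$ are homologically equivalent over $K_2$ to $\varphi,\psi$. So a power of $\psi_1\varphi_1-\id$ vanishes over $K_2$, with coefficients in $\ZZ[1/2]$. By specialization it vanishes over $Z$, and by pushforward it vanishes over $K_1$. The same holds for $\varphi_1\psi_1-\id$. Hence $\varphi_1$ is an isomorphism.
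\end{proof}

For the converse we need a family of $(g-1)$-planes. Work over $\overline\field$ and choose $W\in P$. A point $c\in C\subset\PP(E_W)$ is a subspace $\Lambda_c\supset W$ of dimension $g+1$, isotropic for the quadric over $\pi(c)$. By Lemma~\ref{lem:smooth}, $X$ contains no $g$-plane. So $\PP(\Lambda_c)\cap X$ is a quadric $\PP(W)+\PP(W_c)$. This gives a morphism $w\colon C\to P$, $c\mapsto W_c$, and a correspondence $\eta\colon\mot(C)(g-1)\to\mot(X)$. The next lemma is a form of Reid's description of the intermediate Jacobian \cite{Reid}.

\begin{lemma}\label{lem:cylinder}
The correspondence $\eta^{\mathrm{t}}\eta\in\CH^1(C\times C)$ acts on $J$ as $\pm1$.
\end{lemma}

\begin{proof}
Let $\widetilde\PP$ be the blowup of $\PP(V)$ in $X$, with exceptional divisor $j\colon\PP^1\times X\to\widetilde\PP$. The planes $\PP(\Lambda_c)$ in the fibres of $\widetilde\PP\to\PP^1$ define $\lambda\colon\mot(C)(g)\to\mot(\widetilde\PP)$. On a smooth fibre, $\PP(\Lambda_c)$ has intersection number $1$ with one ruling and $0$ with the other. So $\lambda^{\mathrm{t}}\lambda$ acts on $J$ as the identity or the hyperelliptic involution, according to the parity of $g$.

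By construction $\mathrm{pr}_{X*}j^*\lambda=\eta+[C\times\PP(W)]$. Let $\delta$ be a divisor of degree zero. Then $\lambda(\delta)$ pushes forward to zero on $\PP(V)$, so the blowup formula gives $\lambda(\delta)=-j_*\mathrm{pr}_X^*\eta(\delta)$. Applying $\lambda^{\mathrm{t}}$ gives $\lambda^{\mathrm{t}}\lambda(\delta)=-\eta^{\mathrm{t}}\eta(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Since $r\geq1$, the right-hand side of \eqref{eq:main} consists of Tate motives, one copy of $\mot(C)(r)$, and motives $\mot(C_i)(j)$ with $j>r$. Given an isomorphism modulo $2$, lift the inclusions and projections of these summands to integral correspondences $\alpha_\nu,\beta_\nu$. Then
\begin{equation}\label{eq:mod2}
  \id_{\mot(F)}=\sum_\nu\alpha_\nu\beta_\nu+2u
\end{equation}
for some $u$. Let $\nu=0$ correspond to $\mot(C)(r)$.

The universal $k$-plane gives $\rho\colon\mot(F)(k)\to\mot(X)$, and the universal $(g-1)$-plane gives $\omega\colon\mot(X)\to\mot(P)$. The composition $\omega\rho\alpha_0$ lies in $\CH_g(C\times P)=\Pic(C\times P)$. It defines a $\field$-morphism $\phi\colon P\to\Pic^d_C$ for some $d$. Let $\phi_*\colon J\to J$ be the underlying homomorphism. We claim that it is an isogeny of odd degree.

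To see this, work over $\overline\field$. Choose a subbundle $(U'_c)$ of rank $k$ in the bundle $(W_c)$ on $C$. The $\PP^r$-bundle $\{U'_c\subset U\subset W_c\}$ defines $\gamma\colon\mot(C)(r)\to\mot(F)$. A general point of $\PP(W_c)$ lies on exactly one such $\PP(U)$, so $\rho\gamma=\eta$. For $\nu\neq0$, the map $\beta_\nu\gamma$ sends the divisible group $J(\overline\field)$ to the group $\CH_r$ of the $\nu$th summand. That group is $\ZZ$ or $0$, so the map vanishes. By \eqref{eq:mod2} and Lemma~\ref{lem:cylinder},
\[
  (\eta^{\mathrm{t}}\rho\alpha_0)(\beta_0\gamma)\equiv1\pmod{2\End(J_{\overline\field})}.
\]
This product is the identity on the group scheme $J[2]$, so it is an isogeny of odd degree. The same then holds for $\eta^{\mathrm{t}}\rho\alpha_0$ and for its transpose. The transpose is induced by $\phi\circ w\colon C\to\Pic^d_C$, which proves the claim.

Consequently $\phi_*$ is injective on the $2$-primary torsion of $\HH^1(\field,J)$. By Lemma~\ref{lem:wang},
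\[
  \phi_*[P]=[\Pic^d_C]=2d[P]\qquad\text{and}\qquad4[P]=0.
\]
So $[P]$ has the same order as $2d[P]$, and this order is a power of $2$. Hence $[P]=0$, that is, $P$ has a $\field$-point.
\end{proof}

\section{Decomposing the motive in the stacky case}
Now let $N=2g+1$. Over an algebraically closed field of characteristic zero, the pencil is diagonal in a basis indexed by $\Sigma$. The group of sign changes $\mu_2^\Sigma/\mu_2$ acts simply transitively on $P$ \cite[Theorem~3.8]{Reid}. Its characters are indexed by the subsets of $\Sigma$ of even size. Thus $\HH^0(P,\CC)=\bigoplus_{i=0}^g\mathcal{L}_i$, where $\mathcal{L}_i$ is the sum of the eigenlines for subsets of size $i$ or $N-i$. Chen--Vilonen--Xue \cite[Theorem~1.1, Remark~1.2 and their proof]{CVX20} show that
\begin{equation}\label{eq:cvx}
  \HH^\bullet(F,\CC)\cong\bigoplus_{i=0}^m\LL^{ri}\binom{2r+m-i}{m-i}_\LL\cdot\mathcal{L}_i
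\end{equation}
as graded local systems on the space of smooth complex intersections with $q_1$ standard and $q_2$ traceless.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We work over the function field $K$ of $B_W$. The map \eqref{eq:onto} is again surjective, now with $G=\cO(g)$. So $\Sigma$ is cut out by a generic binary form, and its Galois group is $\mathfrak{S}_N$, both over $K$ and over $\CC(B_W)$. The point $W$ identifies $P$ with the scheme of subsets of $\Sigma$ modulo complement, which is $\coprod_{i=0}^g\Sigma^{[i]}$. By Proposition~\ref{prop:generation}, $\mot(F)$ lies in $\add(T_{i,j}:i\leq g,\ j\in\ZZ)$, where $T_{i,j}=\mot(\Sigma^{[i]})(j)$.

We check the hypotheses of Lemma~\ref{lem:cancel}. A basis of $\End(T_{i,j})$ is given by the correspondences $O_l=\{(I,I'):|I\cap I'|=l\}$ for $0\leq l\leq i$. The composition of the two inclusion correspondences through $T_{l,j}$ is $\sum_{l'\geq l}\binom{l'}lO_{l'}$. These compositions form another basis, and the one for $l=i$ is the identity.

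Let $H$ be the Chow group over $\overline K$, a graded $\mathfrak{S}_N$-lattice which on this category agrees with homology. Let $H_{i,j}$ be the isotypic component in degree $j$ for the partition $(N-i,i)$. By Young's rule, $H_{i,j}(T_{l,j'})\neq0$ exactly when $j=j'$ and $i\leq l$. So (a) and (b) hold for every enumeration in which $T_{i-1,j}$ precedes $T_{i,j}$. The motive $T_{i,j}$ occurs on the right of \eqref{eq:stacky} exactly when $i\leq m$ and $ri\leq j\leq2rm-ri$. This set is closed under decreasing $i$, so we can list it first.

It remains to compare the representations on the two sides. Over $\CC(B_W)$ the form $q_1$ is similar to the standard form, since it has the maximal isotropic subspace $W$. We can make $q_2$ traceless by subtracting a multiple of $q_1$, so \eqref{eq:cvx} applies. The eigenfunctions taking the value $1$ at $W$ form a basis of $\mathcal{L}_i$, which identifies it with the permutation representation on $\Sigma^{[i]}$. Hence the two sides of \eqref{eq:stacky} have the same $\dim H_{i,j}$, and Lemma~\ref{lem:cancel}(2) concludes the proof.
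\end{proof}

\appendix
\section{Comparison of the multiplicities}\label{app}
Put $n=m-i$, $x=\LL^{n-1}$, $y=\LL^{2r-1}$ and $c_j=\binom{n+2r-3}{n-j}_\LL$. The polynomial in \cite[(4)]{BBF} is
\[
  \LL^{ri}\bigl(h_n-\LL^r\Theta-\LL^{4r+2}h_{n-4}\bigr),
\]
where
\[
  \Theta=(1+\LL x^3)c_1+(\LL+y)(1+x+x^2)c_2+\LL y(1+\LL)(1+x)c_3.
\]
Multiplying numerator and denominator in \eqref{eq:M} by $(1-\LL^rt)(1-\LL^{r+1}t)$ gives the same expression, with $\Theta$ replaced by $\Theta'=(1+\LL)(h_{n-1}-\LL^2y\,h_{n-3})$. For $n=0$ both $\Theta$ and $\Theta'$ vanish. For $n\geq1$ put $\Pi=\prod_{\ell=n}^{n+2r-3}(1-\LL^\ell)/\prod_{\ell=1}^{2r+1}(1-\LL^\ell)$. Then
\begin{align*}
  c_1&=\Pi(1-y)(1-\LL y)(1-\LL^2y), & h_{n-1}&=\Pi(1-xy)(1-\LL xy)(1-\LL^2xy),\\
  c_2&=\Pi(1-x)(1-\LL y)(1-\LL^2y), & h_{n-3}&=\Pi(1-x)(1-x/\LL)(1-xy),\\
  c_3&=\Pi(1-x)(1-x/\LL)(1-\LL^2y).
\end{align*}
Substituting gives $\Theta=\Theta'=\Pi(1+\LL)(1-\LL^2y)(1-xy)(1-\LL x^2y)$.

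\end{document}
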